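# A generic simplex of dimension at least eight has no orthogonal equipartition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musin proved that a generic $n$-simplex has finitely many, possibly no, partitions into $2^n$ equal volumes by $n$ mutually perpendicular hyperplanes. We prove that it has none when $n\ge 8$. We also show that the simplices admitting such a partition form a set of dimension $O(n^{7/4})$ in the $n(n+1)/2$-dimensional space of simplices. For every $n\ge3$ we construct an open set of simplices admitting none.

## 1. Introduction

A *full orthogonal partition* of a simplex in $\mathbb R^n$ is a set of $n$ mutually perpendicular hyperplanes cutting it into $2^n$ parts of equal volume. Every triangle has one.

We regard a Euclidean $n$-simplex as a positive definite metric on a fixed affine simplex. These metrics form an open cone of dimension $n(n+1)/2$. *Generic* means outside a proper real algebraic subset. Define two semialgebraic sets:

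- $\mathcal G_n$ is the set of metrics admitting a full orthogonal partition.
- $\mathcal A_n$ is the set of $n$-tuples of hyperplanes, at arbitrary angles, cutting the simplex into $2^n$ equal parts.

### Previous results

Every simplex has $n$ perpendicular hyperplanes of which every *pair* quarters the volume. This was stated by Makeev and proved by Musin [8]. Maldonado and Roldán-Pensado [6] constructed measures on $\mathbb R^n$, $n\ge3$, with no orthogonal partition into $2^n$ equal masses. Their measures are supported on the moment curve.

For simplices, the best previous results are Musin's [7, Theorems 1.6, 2.1 and 2.4]:

- $\dim\mathcal A_n\le n(n-1)/2$.
- Consequently, a generic simplex has a finite, possibly empty, set of full orthogonal partitions.
- $\dim\mathcal G_n\ge n+1$.

These results give no nontrivial upper bound on $\dim\mathcal G_n$. Whether a generic simplex has a full orthogonal partition is left open in [7], even for $n=3$.

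### New results

**Theorem A.** *If $n\ge8$, then $\dim\mathcal A_n<n(n-1)/2$, and a generic $n$-simplex has no full orthogonal partition.*

**Theorem B.** *There is an absolute constant $C$ such that $\dim\mathcal A_n\le Cn^{7/4}$ and $\dim\mathcal G_n\le Cn^{7/4}$. Both bounds remain true if we only require every four of the $n$ hyperplanes to cut the simplex into sixteen equal parts.*

**Theorem C.** *For every $n\ge3$ there is a nonempty open set of $n$-simplices with no full orthogonal partition. These simplices do not even have $n$ perpendicular hyperplanes of which every three give eight equal parts. For $n=3$ and all small $\varepsilon>0$, an example is the tetrahedron with vertices $(\pm\varepsilon,\pm\varepsilon^2,\pm\varepsilon^3)$, with an even number of minus signs.*

Thus generic existence fails in every dimension $n\ge3$. For $3\le n\le7$ we do not prove the stronger statement of generic nonexistence.

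A simplex has no affine deformations, so we cannot perturb the measure to make the volume equations independent. Instead we differentiate them along a hypothetical large family of solutions. This forces a moment tensor of a section of the simplex to degenerate, which we show is impossible.

## 2. Preliminaries

Put $N=n+1$. Let $\lambda=(\lambda_1,\dots,\lambda_N)$ have independent exponential coordinates of mean one. Then $\lambda/\sum_a\lambda_a$ is uniform on the standard simplex. We identify affine functions on the simplex with linear forms on $\mathbb R^N$, and forms with their coefficient vectors. Write $\mathbf 1$ for the form $\sum_a\lambda_a$.

For a tuple $L=(L_1,\dots,L_k)$ of forms, put
$$s_i=\operatorname{sgn}L_i(\lambda),\qquad s_I=\prod_{i\in I}s_i,\qquad F_I(L)=\mathbb E s_I .$$
Let $\mathcal E_k$ be the set of tuples for which $s=(s_1,\dots,s_k)$ is uniform on $\{\pm1\}^k$. Every $F_I$ with $I\ne\emptyset$ vanishes on $\mathcal E_k$. The sets $\mathcal E_k$ and the functions $F_I$ are semialgebraic [7, §2.5].

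**Lemma 1** (Musin [7, §2.5]). *Let $L\in\mathcal E_k$.*

(a) *The forms $\mathbf 1,L_1,\dots,L_k$ are independent, and the common kernel of the $L_i$ meets the open positive orthant.*

(b) *If $(L,M),(L,M')\in\mathcal E_{k+1}$ and $M-M'\in\operatorname{span}(\mathbf 1,L_1,\dots,L_k)$, then $M=M'$.*

*Hence the fibers of $\mathcal E_{k+1}\to\mathcal E_k$ have dimension at most $N-k-1$, and $\dim\mathcal E_k\le kN-k(k+1)/2$.*

*Proof.* A nontrivial combination of $\mathbf 1,L_1,\dots,L_k$ has a constant strict sign on one of the $2^k$ cells. This gives independence. It also gives (b), since both $M$ and $M'$ bisect that cell. The image of the open orthant under $L$ is a convex set meeting all open orthants, so it contains $0$. ∎

The set $\mathcal G_n$ is the image of $\mathcal E_n$ under $L\mapsto\sum_i(dL_i)^2$. Therefore
$$\dim\mathcal G_n\le\dim\mathcal E_n=\dim\mathcal A_n+n. \tag{1}$$

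We use the following standard facts [2]. A semialgebraic set contains a smooth semialgebraic manifold of the same dimension, on which any finitely many given linear projections have constant rank. A semialgebraic function on such a manifold is smooth on a dense open subset. Zariski closure preserves dimension.

**Derivatives.** Let $\partial_i$ denote the differential with respect to $L_i$, and put $\partial_A=\prod_{i\in A}\partial_i$. Let $\mu_A$ be the measure on
$$\{\lambda\ge0:\ L_i(\lambda)=0\text{ for }i\in A\}$$
with density $e^{-\sum\lambda_a}/\|\bigwedge_{i\in A}L_i\|$. Suppose $(L_i)_{i\in I}$ satisfies the conclusion of Lemma 1(a), which is an open condition. Apply the flux formula for a moving hyperplane (cf. [7, Lemma 2.11]) successively on these sections. For $A\subseteq I$ this gives
$$\partial_AF_I\big((\delta_i)_{i\in A}\big)=2^{|A|}\int s_{I\setminus A}\prod_{i\in A}\delta_i(\lambda)\,d\mu_A , \tag{2}$$
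while $\partial_AF_I=0$ for $A\not\subseteq I$. These derivatives are continuous in $L$ by dominated convergence. In particular, $F_I$ is $C^1$.

We never differentiate $F_I$ twice with respect to the same form. Thus the cuts need not be in general position relative to the faces of the simplex.

## 3. Tilting a triple of cuts

Call $L\in\mathcal E_3$ *nondegenerate* if the following holds. Given $(\xi,\kappa)\in\mathbb R^3\times\mathbb R^3$, replace the density of $\lambda$ by the probability density proportional to
$$\exp\Big(-\sum_a\lambda_a-\varepsilon\sum_i\xi_iL_i(\lambda)\Big),$$
and replace $L$ by
$$(L_1,\ L_2+\varepsilon\kappa_1L_1,\ L_3+\varepsilon\kappa_2L_1+\varepsilon\kappa_3L_2).$$
Then all eight cell probabilities have zero derivative at $\varepsilon=0$ only when $(\xi,\kappa)=0$.

Nondegeneracy is an open condition and is unaffected by rescaling the forms.

**Proposition 2.** *If $n\ge8$, every $L\in\mathcal E_n$ contains a nondegenerate ordered triple.*

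We need a one-dimensional inequality.

**Lemma 3.** *Let $X$ have a log-concave density and median zero. Put $M=\mathbb E|X|$ and $D=\mathbb EX$. Then*
$$D^2\le \tfrac15M^2,\qquad \tfrac43M^2+\tfrac95D^2\le\mathbb EX^2\le2M^2+2D^2 .$$

*Proof.* The conditional means of $|X|$ on the two sides of zero are $M\pm D$. The upper bound on $\mathbb EX^2$ follows from the classical inequality $\mathbb EY^2\le2(\mathbb EY)^2$ for nonnegative log-concave $Y$ [3].

For $-1<v<1$, let $x(v)$ be the $(1+v)/2$ quantile of $X$. The function $H=1/x'$ is positive and concave [1], since its derivative is the logarithmic derivative of the density at $x(v)$. Scale $X$ so that $H(0)=1$. Then $1-|v|\le H(v)\le1+|v|$. Integration gives $2\ln2-1\le M\pm D\le1$, and hence
$$\frac{|D|}M\le\frac{1-\ln2}{\ln2}<\frac1{\sqrt5}.$$

For the lower bound, assume $D\ge0$ and consider
$$y(v)=c\sum_{j\ge1}\frac{\theta^{j-1}v^j}{j},\qquad c>0,\quad 0\le\theta\le1 .$$
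The ratio $D/M$ for the quantile function $y$ is $0$ at $\theta=0$ and $(1-\ln2)/\ln2$ at $\theta=1$. We can therefore choose $c,\theta$ so that $z=x-y$ has integral zero on both $(-1,0)$ and $(0,1)$. Also $z(0)=0$.

The function $1/y'$ is affine, so $z'$ has the sign of the convex function $1/y'-H$. Suppose that on $(0,1)$ the function $z$ takes a positive value and later a negative one. Then $z'(p)>0>z'(q)$ for some $0<p<q$. Convexity gives $z'>0$ on $(-1,p)$. Hence $z<0$ on $(-1,0)$, a contradiction. The symmetric argument excludes the same behavior on $(-1,0)$.

On each half-interval, then, $z$ changes sign only from negative to positive. Since $x+y$ is increasing, $\int(x^2-y^2)=\int z(x+y)\ge0$.

Let $y_o,y_e$ be the odd and even parts of $y$. We have
$$M=\int_0^1y_o,\qquad D=\int_0^1y_e,\qquad \mathbb EX^2\ge\int_0^1(y_o^2+y_e^2).$$
Both power series have nonnegative coefficients. Moreover,
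$$\frac{\int_0^1v^{j+k}}{\int_0^1v^j\int_0^1v^k}=1+\frac{jk}{j+k+1}$$
is at least $4/3$ for $j,k\ge1$ and at least $9/5$ for $j,k\ge2$. The lower bound follows termwise. ∎

*Proof of Proposition 2.* Normalize the forms so that $\mathbb E|L_i|=1$. For nonempty $I\ne\{i\}$ put $r_i(I)=\mathbb E[L_is_I]$, and put $r_i(\{i\})=0$.

**Step 1: the coefficients $r_i(I)$ are small.** Let
$$A_i=\sum_{I\not\ni i}r_i(I)^2,\qquad B_i=\sum_{I\ni i}r_i(I)^2 .$$
Conditionally on the other $n-1$ signs, $L_i$ is log-concave with median zero. Let $M,D$ be its conditional absolute mean and conditional mean. Parseval's identity gives $\mathbb EM^2=1+B_i$ and $\mathbb ED^2=(\mathbb EL_i)^2+A_i$. Apply the lower bound of Lemma 3 conditionally and the upper bound unconditionally:
$$\tfrac43(1+B_i)+\tfrac95\big((\mathbb EL_i)^2+A_i\big)\le2+2(\mathbb EL_i)^2 .$$
Since $(\mathbb EL_i)^2\le1/5$, we obtain
$$1.35A_i+B_i\le0.53. \tag{3}$$

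**Step 2: a criterion for nondegeneracy.** Label an ordered triple $1,2,3$, and suppose that $(\xi,\kappa)$ makes all eight derivatives vanish. Put $\ell=\sum_i\xi_i(L_i-\mathbb EL_i)$ and $e(\sigma)=\mathbb E[\ell\mid (s_1,s_2,s_3)=\sigma]$. By the flux formula,
$$e(\sigma)=\kappa_1\sigma_1\sigma_2P_1(\sigma_1,\sigma_3)+\kappa_2\sigma_1\sigma_3P_2(\sigma_1,\sigma_2)+\kappa_3\sigma_2\sigma_3P_3(\sigma_1,\sigma_2). \tag{4}$$
Here each $P_j$ is eight times an integral of $|L_1|$ or $|L_2|$ over a facet of the cell, so $P_j>0$.

Put $r=\sum_i\xi_ir_i$. The Fourier coefficients of $e$ are $\hat e(\emptyset)=0$, $\hat e(i)=\xi_i+r(i)$, and $\hat e(I)=r(I)$ for $|I|\ge2$.

Average (4) over $\sigma_3$. This shows that $\hat e(1)=0$ and that both numbers $\hat e(12)\pm\hat e(2)$ have the sign of $\kappa_1$. Thus $|\hat e(2)|\le|\hat e(12)|$.

There is a $\sigma$ at which the three terms of (4) are all nonnegative or all nonpositive. Each term has the same sign at $-\sigma$, so $e(\sigma)e(-\sigma)\ge0$. At this $\sigma$, the odd part of $e$ is no larger in absolute value than the even part. Combining these facts gives
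$$\begin{aligned}
|\xi_1|&=|r(1)|,\\
|\xi_2|&\le|r(2)|+|r(12)|,\\
|\xi_3|&\le|r(3)|+2|r(12)|+|r(13)|+|r(23)|+|r(123)|.
\end{aligned}$$
Denote the three right sides by $R_1,R_2,R_3$, and define a seminorm by $\|r\|^2=5R_1^2+5R_2^2+R_3^2$. The triangle and Cauchy–Schwarz inequalities give
$$5\xi_1^2+5\xi_2^2+\xi_3^2\le\|r\|^2\le(5\xi_1^2+5\xi_2^2+\xi_3^2)\,\Theta,$$
where
$$\Theta=\tfrac15\|r_1\|^2+\tfrac15\|r_2\|^2+\|r_3\|^2 .$$
If $\Theta<1$, then $\xi=0$. Hence $e=0$, and (4) at the chosen $\sigma$ gives $\kappa=0$. So $\Theta<1$ implies nondegeneracy.

**Step 3: averaging.** Choose an ordered triple $(i,j,k)$ of distinct indices uniformly at random. Let $\alpha,\beta,\gamma,\eta$ be the root mean squares of $r_i(j),r_i(ij),r_i(jk),r_i(ijk)$, respectively. Since $n-1\ge7$ and $\binom{n-1}2\ge21$, inequality (3) gives
$$1.35\alpha^2+\beta^2+4.05\gamma^2+3\eta^2\le0.53/7. \tag{5}$$
By Minkowski's inequality,
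$$\begin{aligned}
\mathbb E\|r_1\|^2&\le5(\alpha+\beta)^2+(\alpha+3\beta+\gamma+\eta)^2,\\
\mathbb E\|r_2\|^2&\le5\alpha^2+5\beta^2+(\alpha+3\beta+\gamma+\eta)^2,\\
\mathbb E\|r_3\|^2&\le5\alpha^2+5(\alpha+\gamma)^2+(2\beta+2\gamma+\eta)^2 .
\end{aligned}$$
Thus $\mathbb E\Theta\le x^{\mathsf T}Qx$, where $x=(\alpha,\beta,\gamma,\eta)$ and
$$Q=\frac15\begin{pmatrix}62&11&27&2\\11&48&26&16\\27&26&47&12\\2&16&12&7\end{pmatrix}.$$
For any positive vector $v$, the arithmetic–geometric mean inequality gives $x^{\mathsf T}Qx\le\sum_i (Qv)_ix_i^2/v_i$. Take $v=(13,18,4,2)$. Then $5Qv=(1116,1143,1031,376)$, so the ratios $(Qv)_i/v_i$ are at most $13\cdot(1.35,\,1,\,4.05,\,3)$. By (5),
$$\mathbb E\Theta\le13\cdot0.53/7<1 .$$
Some triple therefore has $\Theta<1$. ∎

## 4. Third moments of polyhedral cones

Call a trilinear form on an $m$-dimensional space *thin* if its complexification vanishes on $U_1\times U_2\times U_3$ for some complex subspaces $U_i$ of codimension two. Thinness is invariant under linear isomorphisms and scaling. It is a Zariski closed condition, because Grassmannians are projective.

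Let $\Gamma$ be a pointed, full-dimensional polyhedral cone in an $m$-dimensional space $V$. For $t$ in the interior of the dual cone, define a trilinear form on $V^*$ by
$$T_{\Gamma,t}(\delta_1,\delta_2,\delta_3)=\int_\Gamma\delta_1(x)\delta_2(x)\delta_3(x)e^{-t(x)}\,dx .$$

**Proposition 4.** *If $m\ge6$, then $T_{\Gamma,t}$ cannot be thin for all $t$ in a nonempty open set.*

*Proof.* Suppose it is. Triangulating $\Gamma$ shows that $T_{\Gamma,t}$ is rational in $t$. Hence it is thin for every $t$ in the interior of the dual cone. Call a cone with this property *bad*.

**Reduction to the orthant.** Suppose $\mathbb R_+^j\times\Gamma'$ is bad and $\dim\Gamma'\ge2$. In suitable coordinates, $\Gamma'=\{(x,y):x\ge0,\ y\in xP\}$, where $P$ is a polytope with a vertex at $0$. The cones $\{x\ge0,\ y\in xP/\varepsilon\}$ are linearly isomorphic to $\Gamma'$. As $\varepsilon\downarrow0$ they increase, up to a null set, to the pointed cone $\mathbb R_+\times\operatorname{cone}(P)$. By dominated convergence and closedness of thinness, $\mathbb R_+^{j+1}\times\operatorname{cone}(P)$ is bad. Iterating, we find that $\mathbb R_+^m$ is bad.

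**The orthant is not bad.** Let $T$ be its tensor for $t=(1,\dots,1)$. With $p_j=\sum_a\delta_a^j$, we have
$$T(\delta,\delta,\delta)=p_1^3+3p_1p_2+2p_3=2\sum_{a=1}^my_a^3+\frac{2}{(m+2)^2}y_0^3,$$
where $y_a=\delta_a+p_1/2$ for $a\ge1$ and $y_0=-(m+2)p_1/2$. The map $\delta\mapsto y$ is an isomorphism onto $W=\{y\in\mathbb C^{m+1}:\sum_ay_a=0\}$. In these coordinates
$$T(y,y',y'')=\sum_{a=0}^mw_ay_ay'_ay''_a,\qquad w_a\ne0 .$$

Suppose $T$ vanishes on $U_1\times U_2\times U_3$, where each $U_i$ has codimension two in $W$. Let $J_i$ be the set of coordinates vanishing identically on $U_i$. Any three coordinates are independent on $W$. So $|J_i|\le2$, and equality implies $U_i=\{y\in W:y|_{J_i}=0\}$.

Choose $y\in U_1$ with $y_a\ne0$ for all $a\notin J_1$. The map $y'\mapsto(w_ay_ay'_a)_a$ sends $U_2$ into the annihilator of $U_3$ in $\mathbb C^{m+1}$, which has dimension three. Since $\dim U_2=m-2\ge4$, some nonzero $y'\in U_2$ is supported on $J_1$. Its coordinates sum to zero, so $|J_1|=2$ and both of these coordinates are nonzero. Thus $J_1\cap J_2=\emptyset$.

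By symmetry, $J_1,J_2,J_3$ are disjoint pairs. Since $m+1\ge7$, there is an index $a$ outside their union. Choose $b_1\in J_2$, $b_2\in J_3$ and $b_3\in J_1$. The vectors $e_a-e_{b_i}$ belong to $U_i$, and $T$ takes the value $w_a\neq0$ on them. This is a contradiction. ∎

## 5. Proof of Theorem A

By (1) and Lemma 1, it suffices to exclude $\dim\mathcal E_n=n(n+1)/2$.

Suppose equality holds. Choose a smooth semialgebraic manifold of this dimension in $\mathcal E_n$, on which all projections to subtuples have constant rank. Pick a point of it. By Proposition 2, we may renumber so that its first three forms are nondegenerate.

A small neighborhood of this point projects onto a smooth semialgebraic manifold $Z\subset\mathcal E_3$ consisting of nondegenerate triples. The fiber bounds in Lemma 1 force $\dim Z=3N-6$. Thus $Z$ has codimension six in $(\mathbb R^N)^3$.

For $z\in Z$, let $K_i(z)\subset\mathbb R^N$ consist of the velocities of $L_i$ that are tangent to $Z$ when the other two forms have velocity zero. These spaces form a smooth bundle. Since $\dim\mathcal E_2\le2N-3$,
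$$\dim K_i\ge N-3 .$$
Let $\delta_i$ be a smooth local section of $K_i$. Let $D_i$ be the corresponding vector field on $Z$; it moves only $L_i$. For nonempty $I$, differentiating $F_I=0$ gives
$$\partial_iF_I(\delta_i)=0,\qquad \partial_{ij}F_I(\delta_i,\delta_j)+\partial_iF_I(D_j\delta_i)=0\quad(i\ne j). \tag{6}$$
Write $b_{ij}=\partial_{ij}F_{ij}$. By (2), $b_{ij}(\delta,\delta)>0$ unless $\delta\in\operatorname{span}(L_i,L_j)$. In this section, sums over $I$ range over $1\le|I|\le2$.

**Step 1: the six differentials $dF_I$ are independent on $(\mathbb R^N)^3$.** Suppose $\sum_Ic_I\,dF_I=0$ at a point of $Z$. By (6), $c_{ij}b_{ij}$ vanishes on $K_i\times K_j$. But $\dim(K_i\cap K_j)\ge N-6\ge3$, so $c_{ij}=0$. Then $\partial_iF_i(\mathbf 1)>0$ gives $c_i=0$.

These six differentials therefore span the conormal space of $Z$. Since $F_{123}$ also vanishes on $Z$,
$$dF_{123}=\sum_Ic_I(z)\,dF_I\qquad(z\in Z). \tag{7}$$
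The coefficients are semialgebraic. After shrinking $Z$, they are smooth.

**Step 2: the third moment tensor is thin.** Evaluate (7) on a fixed velocity $\zeta\in\mathbb R^N$ of $L_1$, and apply $D_2$. With $B=\partial_{12}F_{123}-c_{12}b_{12}$, we obtain the first of the following identities. The second follows by symmetry.
$$B(\zeta,\delta_2)=\sum_I(D_2c_I)\,\partial_1F_I(\zeta),\qquad B(\delta_1,\zeta)=\sum_I(D_1c_I)\,\partial_2F_I(\zeta).$$
Together with (6), they imply $B(\delta_1,\delta_2)=0$ and
$$B(D_3\delta_1,\delta_2)=-(D_2c_{13})\,b_{13}(\delta_1,\delta_3),\qquad B(\delta_1,D_3\delta_2)=-(D_1c_{23})\,b_{23}(\delta_2,\delta_3).$$
Applying $D_3$ to $B(\delta_1,\delta_2)=0$ now gives
$$\begin{aligned}\partial_{123}F_{123}(\delta_1,\delta_2,\delta_3)={}&(D_3c_{12})\,b_{12}(\delta_1,\delta_2)+(D_2c_{13})\,b_{13}(\delta_1,\delta_3)\\&+(D_1c_{23})\,b_{23}(\delta_2,\delta_3).\end{aligned}\tag{8}$$

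Let $V$ be the common kernel of $L_1,L_2,L_3$, and let $\Gamma=V\cap\mathbb R_+^N$. By (2), the left side of (8) is a positive multiple of $T_{\Gamma,\mathbf 1}(\delta_1|_V,\delta_2|_V,\delta_3|_V)$.

The cell probabilities are constant on $Z$. So every element of $K_1$ has zero $\mu_{\{1\}}$-integral on each of the four quadrants cut out by $L_2,L_3$. A nonzero combination of $L_2,L_3$ has a strict sign on one of these quadrants. Hence
$$K_1\cap\operatorname{span}(L_1,L_2,L_3)\subseteq\mathbb RL_1 .$$
The image of $K_1$ in the $(N-3)$-dimensional space $V^*$ therefore has codimension at most one. The same holds for $K_2$ and $K_3$.

For $\{i,j,k\}=\{1,2,3\}$, impose on $\delta_i$ the further linear condition $D_ic_{jk}=0$. Then (8) vanishes. Thus $T_{\Gamma,\mathbf 1}$ is thin at every point of $Z$.

**Step 3: thinness for an open set of weights.** Fix $L\in Z$, with its space $V$ and cone $\Gamma$. For $(\tau,\xi,\kappa)$ near $(\mathbf 1,0,0)$, put
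$$t=\tau+\sum_i\xi_iL_i,\qquad \Psi(\tau,\xi,\kappa)=(L_1,\ L_2+\kappa_1L_1,\ L_3+\kappa_2L_1+\kappa_3L_2)\,/\,t .$$
Here each coefficient vector is divided by $t$ coordinatewise.

Substituting $\lambda_a\mapsto t_a\lambda_a$ shows that dividing the forms by $t$ has the same effect on cell probabilities as changing the density to one proportional to $e^{-t(\lambda)}$. By nondegeneracy, the derivative of $\Psi$ in the six variables $(\xi,\kappa)$ therefore maps no nonzero vector into $T_LZ$.

Since $Z$ has codimension six, the implicit function theorem applies. For every $\tau$ near $\mathbf 1$, it provides $(\xi,\kappa)$ with $\Psi(\tau,\xi,\kappa)\in Z$.

The cone of this new triple is $\operatorname{diag}(t)\Gamma$. By Step 2 and the same substitution, $T_{\Gamma,t}$ is thin. But $t|_V=\tau|_V$. So $T_{\Gamma,\tau}$ is thin for all $\tau$ near $\mathbf 1$. Since $\dim V=n-2\ge6$, this contradicts Proposition 4. ∎

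## 6. Proof of Theorem B

In this section $C,c$ denote positive absolute constants, and $\|\cdot\|$ is the Hilbert–Schmidt norm. We may assume that $n$ is large.

A multilinear form is *decomposable* if it is a product of two multilinear forms in complementary nonempty sets of arguments. The *partition rank* [9] of a form is the least number of decomposable forms summing to it. Put
$$\mathsf D(\delta_1,\delta_2,\delta_3,\delta_4)=\sum_{a=1}^N\delta_{1a}\delta_{2a}\delta_{3a}\delta_{4a}.$$

### 6.1. Two tensor estimates

**Lemma 5.** *Let $L\in\mathcal E_4$, let $\nu$ be the probability measure proportional to $\mu_{1234}$, and let $T$ be its fourth moment tensor. Then $T=6\mathsf D+\mathsf E+\mathsf R$, where $\|\mathsf E\|\le C$ and $\mathsf R$ has partition rank at most $C$.*

*Proof.* Define $W(\theta)$ near $\theta=0$ by
$$\mathbb E_\nu e^{\theta\cdot\lambda}=W(\theta)\exp\Big(-\sum_a\log(1-\theta_a)\Big).$$
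Then $W(0)=1$. Differentiating four times shows that $T$ equals $6\mathsf D+W''''(0)$ plus at most $28$ decomposable forms.

The entry of $W''''(0)$ with multi-index $\alpha$ is $\mathbb E_\nu P_\alpha$, where
$$P_\alpha=\prod_{a:\,\alpha_a>0}\big(\lambda_a^{\alpha_a}-\alpha_a\lambda_a^{\alpha_a-1}\big).$$
Under the original product measure, each factor has mean zero. So polynomials $P_\alpha$ with different supports are orthogonal. Their norms are bounded, and each support occurs boundedly often.

Choose an orthonormal basis of $\operatorname{span}(L_1,\dots,L_4)$. Its values at $\lambda$ form a random vector $S=\sum_a\lambda_au_a\in\mathbb R^4$, where $\sum_au_au_a^{\mathsf T}=I$. The measure $\nu$ is the law of $\lambda$ given $S=0$.

Let $f$ be the log-concave density of $S$. The convex set $\{f>f(0)\}$ lies in a closed half-space with $0$ on its boundary. The complement of that half-space contains one of the sixteen cells. Hence $\mathbb P(f(S)\le f(0))\ge1/16$. Also $\mathbb P(|S-\mathbb ES|^2>128)\le1/32$. So $f(0)$ times the volume of a ball of radius $\sqrt{128}$ is at least $1/32$, and $f(0)\ge c$.

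For a set $R$ of coordinates, put $\Sigma_R=\sum_{a\in R}u_au_a^{\mathsf T}$, and suppose it is invertible. Log-concave densities on $\mathbb R^4$ with identity covariance are bounded by an absolute constant [5, Theorem 5.14]. So the density $f_R$ of $\sum_{a\in R}\lambda_au_a$ is at most $C(\det\Sigma_R)^{-1/2}$.

Under $\nu$, the coordinates outside $R$ have density
$$\rho=f_R\Big(-\sum_{a\notin R}\lambda_au_a\Big)\Big/f(0)$$
relative to the product measure. Since $\mathbb E\rho^2\le\sup\rho$, Bessel's inequality gives
$$\det\Sigma_R\sum_{|\alpha|=4,\ \operatorname{supp}\alpha\cap R=\emptyset}(\mathbb E_\nu P_\alpha)^2\le C\sqrt{\det\Sigma_R}\le C. \tag{9}$$
This also holds trivially when $\Sigma_R$ is singular.

Call $a$ *heavy* if $|u_a|^2>1/8$. There are fewer than $32$ heavy indices. Let $\mathsf E$ be $W''''(0)$ with all entries involving a heavy index replaced by zero. The removed part has partition rank at most $128$.

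Choose $R$ uniformly among all subsets. If $A$ consists of at most four indices, none heavy, the Cauchy–Binet formula gives
$$\mathbb E_R\big[\mathbb 1_{A\cap R=\emptyset}\det\Sigma_R\big]=2^{-|A|-4}\det(I-\Sigma_A)\ge2^{-9}.$$
Averaging (9) therefore gives $\|\mathsf E\|\le C$. ∎

**Lemma 6.** *Let $\|\mathsf E\|\le C$, and let $S$ be the restriction of $6\mathsf D+\mathsf E$ to a product $K_1\times\dots\times K_4$ of subspaces of $\mathbb R^N$. If $S$ has partition rank at most $r$, then $\|S\|^2\le C'\min(r^2,\,r\log N)$, with $C'$ absolute.*

*Proof.* Every matrix flattening of $S$ has operator norm at most $\Lambda=6+\|\mathsf E\|$. Take a decomposition of $S$ into $r$ terms. Restrict $K_1$ to a subspace $K_1'$ of codimension at most $r$ that kills all terms having a linear factor in the first argument. The resulting tensor $S'$ satisfies $\|S\|^2\le\|S'\|^2+r\Lambda^2$.

Let $g$ be a standard Gaussian vector in $K_1'$. Let $M(g)$ be the largest operator norm of the three flattenings of $S'(g,\cdot,\cdot,\cdot)$. Each remaining term of this trilinear form has a linear factor. So the form vanishes on a product of subspaces of total codimension at most $r$. Removing one direction lowers its squared norm by at most $M(g)^2$. Thus
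$$\|S'\|^2=\mathbb E\|S'(g,\cdot,\cdot,\cdot)\|^2\le r\,\mathbb EM(g)^2. \tag{10}$$
We have $M(g)\le6\max_a|g_a|+\|\mathsf E(g,\cdot,\cdot,\cdot)\|$, so $\mathbb EM(g)^2\le C\log N$. This proves the bound by $r\log N$.

For the other bound, write one of the three flattenings as $G=\sum_j\gamma_jG_j$, with independent standard Gaussians $\gamma_j$. Wick's formula gives
$$\mathbb E\operatorname{tr}(GG^{\mathsf T})^2\le\Big\|\sum_jG_jG_j^{\mathsf T}\Big\|^2+2\Big\|\sum_jG_j^{\mathsf T}G_j\Big\|^2\le3\Lambda^2\|S'\|^2,$$
because both sums are Gram matrices of flattenings of $S'$. Hence $\mathbb EM(g)^2\le3\Lambda\|S'\|$, and (10) gives $\|S'\|\le3r\Lambda$. ∎

### 6.2. Differentiating along a family

Let $\mathcal E_n^{(4)}\supseteq\mathcal E_n$ consist of the $n$-tuples all of whose four-element subtuples lie in $\mathcal E_4$. As in (1), it suffices to prove $\dim\mathcal E_n^{(4)}\le Cn^{7/4}$.

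Choose a smooth manifold $X\subset\mathcal E_n^{(4)}$ of maximal dimension, on which the projection to each subtuple $J$ has constant rank $\rho(J)$. Fix a base point of $X$. Let $a_k$ be the average of $\rho(J\cup i)-\rho(J)$ over $|J|=k$ and $i\notin J$. Telescoping and submodularity of rank give
$$\dim X=\sum_{k=0}^{n-1}a_k,\qquad N\ge a_0\ge a_1\ge\dots\ge0. \tag{11}$$

Fix $J$, and let $X_J$ be the local submanifold of $X$ on which the forms indexed by $J$ keep their base values. For $i\notin J$, its projection to the $i$th form is locally a manifold $Y_i$. Let $K_i\subset\mathbb R^N$ be the tangent space of $Y_i$ at the base point. Then $\dim K_i=\rho(J\cup i)-\rho(J)$.

For a four-element set $A$ disjoint from $J$, put
$$h_i=\dim K_i-\big[\rho(J\cup A)-\rho(J\cup A\setminus i)\big],\qquad h=\sum_{i\in A}h_i,\qquad K_A=\prod_{i\in A}K_i .$$
Call $(J,A)$ *good* if, at the base point, the ambient differential $dF_A$ is a combination of the differentials $dF_I$ for the other four-element subsets $I\subset J\cup A$.

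**Lemma 7.** *If $(J,A)$ is good, then $\partial_AF_A$ restricted to $K_A$ has partition rank at most $14h$.*

*Proof.* Number $A$ as $\{1,2,3,4\}$. Let $Z\subset Y_1\times\dots\times Y_4$ be the local projection of $X_J$, with base point $z_0$. Freeze the forms indexed by $J$. By goodness, there is a function $\Phi=F_A-\sum_{I\ne A}c_IF_I$, with constant coefficients, such that
$$\Phi|_Z=0,\qquad d\Phi(z_0)=0,\qquad\partial_A\Phi=\partial_AF_A .$$

Use local coordinates on $Y_i$ to identify all its tangent spaces with $K_i$. The velocities tangent to $Z$ that move only $L_i$ form a smooth family of subspaces $K_i^\circ(z)\subset K_i$ of codimension $h_i$. Fix a complement $W_i$ of $K_i^\circ(z_0)$. Each $v_i\in K_i^\circ(z_0)$ extends uniquely to a local section $\delta_i$ of $K_i^\circ$ with $\delta_i-v_i\in W_i$. This section is linear in $v_i$. Let $D_i$ be the corresponding vector field on $Z$.

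Expand $D_4D_3D_2D_1\Phi=0$ at $z_0$. The terms are indexed by the fifteen partitions of $A$. A block $B=\{i<j<\dots<l\}$ contributes a derivative $\partial_i$ of $\Phi$, evaluated on the vector $D_l\cdots D_j\delta_i$.

The partition into singletons gives $\partial_AF_A(v_1,\dots,v_4)$. The one-block partition gives zero, since $d\Phi(z_0)=0$.

Each of the other thirteen partitions has a block $B$ of size two or three. Its vector lies in $W_{\min B}$ and is multilinear in $(v_j)_{j\in B}$. Expanding this vector in a basis of $W_{\min B}$ writes the term as a sum of at most $h$ decomposable forms.

So the partition rank on $\prod_iK_i^\circ(z_0)$ is at most $13h$. Enlarging this product to $K_A$ adds at most $h$. ∎

For a good pair, formula (2) and Lemmas 5 and 7 show that $(6\mathsf D+\mathsf E)|_{K_A}$ has partition rank at most $14h+C$. Apply Lemma 6, using the bound $r^2$ if $h=0$ and the bound $r\log N$ otherwise. This gives
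$$\|\mathsf D|_{K_A}\|^2\le C+Ch\log N. \tag{12}$$

### 6.3. Averaging

Let $n^{3/4}\le k\le n/2$. Choose disjoint sets $J,A$ of sizes $k$ and $4$ uniformly at random. Then $\mathbb Eh=4(a_k-a_{k+3})$.

For a fixed union $J\cup A$, the differentials $dF_A$ of the pairs that are not good are linearly independent. They lie in a space of dimension $(k+4)N$. So the probability of not being good is at most
$$(k+4)N\Big/\binom{k+4}4\le24N/k^3 .$$
We always have $\|\mathsf D|_{K_A}\|^2\le N$. Thus (12) gives
$$\mathbb E\|\mathsf D|_{K_A}\|^2\le C+C(a_k-a_{k+3})\log N. \tag{13}$$

For a lower bound, fix $J$. Let $P_i$ be the orthogonal projection onto $K_i$, and let $Q$ be the average of $P_i$ over $i\notin J$. We have
$$\|\mathsf D|_{K_{i_1}\times\dots\times K_{i_4}}\|^2=\sum_{a,b}\prod_{j=1}^4(P_{i_j})_{ab}.$$
The average of this quantity over all ordered quadruples outside $J$, allowing repetitions, is
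$$\sum_{a,b}Q_{ab}^4\ge\sum_aQ_{aa}^4\ge\frac{(\operatorname{tr}Q)^4}{N^3}.$$
Quadruples with a repetition contribute at most $6N/(n-k)\le C$. The mean of $\operatorname{tr}Q$ over $J$ is $a_k$. Jensen's inequality and (13) now give, for an absolute constant $C_1$,
$$a_k^4/N^3\le C_1+C_1(a_k-a_{k+3})\log N .$$

If $a_{k+3}^4\ge2C_1N^3$, it follows that
$$a_{k+3}^{-3}-a_k^{-3}\ge\frac{3(a_k-a_{k+3})}{a_k^4}\ge\frac{c}{N^3\log N}.$$
Put $k_0=\lceil n^{3/4}\rceil$. For $j\ge1$ with $k_0+3j\le n/2$, summation gives
$$a_{k_0+3j}\le CN^{3/4}+C\Big(\frac{N^3\log N}{j}\Big)^{1/3}.$$
Use $a_k\le N$ for $k<k_0+3$, and monotonicity for all remaining indices. By (11),
$$\dim X\le Cn^{7/4}+Cn^{5/3}(\log n)^{1/3}=O(n^{7/4}).$$
This proves Theorem B. ∎

## 7. Proof of Theorem C

Stretching a simplex to control its cuts is an idea from [7, §2.3]. Here we use it to force an unbalanced triple. Take the affine coordinates
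$$x_1=\lambda_1+\lambda_2-\lambda_3-\lambda_4,\quad x_2=\lambda_1-\lambda_2+\lambda_3-\lambda_4,\quad x_3=\lambda_1-\lambda_2-\lambda_3+\lambda_4,$$
and $x_j=\lambda_{j+1}$ for $4\le j\le n$. Changing the signs of any two of $x_1,x_2,x_3$ preserves the measure. In particular, $(x_1,x_2)\in\mathcal E_2$.

**Claim.** *No $L\in\mathcal E_3$ satisfies $L_j\in\operatorname{span}(\mathbf 1,x_1,\dots,x_j)$ for $j=1,2,3$.*

Suppose such a triple exists. After rescaling, Lemma 1 gives $L_1=x_1$ and $L_2=x_2$. It also gives $L_3=x_3+\alpha x_1+\beta x_2+\gamma\mathbf 1$, with uniquely determined coefficients. Uniqueness and the sign symmetries force $\alpha=\beta=\gamma=0$.

The vector $(x_1,x_2,x_3)/(\lambda_1+\dots+\lambda_4)$ is uniform on the tetrahedron with vertices $(\pm1,\pm1,\pm1)$ having an even number of minus signs. This tetrahedron has volume $8/3$. Its intersection with the positive octant is $\operatorname{conv}\{0,e_1,e_2,e_3,(1,1,1)\}$, of volume $1/2$. The positive cell therefore has probability $3/16\ne1/8$. This proves the claim.

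Let $\mathcal K$ be the set of $n$-tuples of unit coefficient vectors all of whose triples lie in $\mathcal E_3$. It is compact, since cell probabilities are continuous on tuples of nonzero forms. So the metrics making some member of $\mathcal K$ orthogonal form a closed subset of the metric cone. It suffices to show that $\sum_j\varepsilon^{2j}dx_j^2$ lies outside this subset for all small $\varepsilon$.

Otherwise, along a sequence $\varepsilon\to0$, there are tuples $L^\varepsilon\in\mathcal K$ and orthogonal matrices $R^\varepsilon$ such that $dL_i^\varepsilon$ is proportional to $\sum_jR^\varepsilon_{ij}\varepsilon^jdx_j$. Pass to a subsequence with $L^\varepsilon\to L\in\mathcal K$ and $R^\varepsilon\to R$.

Since $\det R\ne0$, we may renumber the forms so that $R_{ii}\neq0$ for every $i$. For $j>i$, the coefficient of $dx_j$ in $dL_i^\varepsilon$ is then $O(\varepsilon)$ times the coefficient of $dx_i$. Hence $L_i\in\operatorname{span}(\mathbf 1,x_1,\dots,x_i)$, contradicting the claim.

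For $n=3$, this metric gives the tetrahedron in the statement. ∎

## References

Throughout we use Prékopa's theorem [4] that marginals of log-concave densities are log-concave.

1. S. G. Bobkov, *Extremal properties of half-spaces for log-concave distributions*, Ann. Probab. 24 (1996), 35–48.
2. J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
3. S. Karlin, F. Proschan and R. E. Barlow, *Moment inequalities of Pólya frequency functions*, Pacific J. Math. 11 (1961), 1023–1033.
4. A. Prékopa, *On logarithmic concave measures and functions*, Acta Sci. Math. (Szeged) 34 (1973), 335–343.
5. L. Lovász and S. Vempala, *The geometry of logconcave functions and sampling algorithms*, Random Structures Algorithms 30 (2007), 307–358.
6. G. L. Maldonado and E. Roldán-Pensado, *On the orthogonal Grünbaum partition problem in dimension three*, arXiv:2404.01504.
7. O. R. Musin, *The Bernoulli problem for orthogonal partitions of a simplex*, arXiv:2611.39014.
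8. O. R. Musin, *Borsuk–Ulam type theorem for the orthogonal group and orthogonal four-partitions*, arXiv:2609.09688.
9. E. Naslund, *The partition rank of a tensor and $k$-right corners in $\mathbb F_q^n$*, J. Combin. Theory Ser. A 174 (2020), 105190.
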